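\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Out}{Out}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The set of primitive-stable representations is not connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 3$, we show that Minsky's set $\PS(F_n)$ of primitive-stable $PSL(2,\C)$-characters of the free group $F_n$ is not connected. It has infinitely many $\Out(F_n)$-orbits of bounded components that contain no discrete representation. The main tool is an extension theorem, which gives conditions under which adding a generator to a surface group with a short boundary curve produces a primitive-stable representation.
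\end{abstract}

\section{Introduction}

Given a free group $F_n$ of rank $n$, let $X(F_n)$ be its $PSL(2,\C)$-character variety, and let $\PS(F_n)\subset X(F_n)$ be the set of characters of primitive-stable representations. This is an open set on which $\Out(F_n)$ acts properly discontinuously. It contains Schottky space, which is connected and is described by quasiconformal deformation theory. No comparable description of $\PS(F_n)$ is available. We show that when $n\geq 3$ it has components other than the one containing Schottky space.

Sullivan \cite{Sullivan} proved that Schottky space is the interior of the set of discrete faithful characters. Minsky \cite{Minsky} introduced $\PS(F_n)$ and showed that it is strictly larger. He used Whitehead's lemma to find cusp groups on the boundary of Schottky space whose primitive geodesics stay out of the cusp. Jeon, Kim, Ohshika, and Lecuire \cite{JKOL} determined which discrete faithful representations are primitive-stable, and Minsky and Moriah \cite{MM} constructed discrete examples that are far from faithful. In rank two, Lee and Xu \cite{LX} and Series \cite{Series} identified primitive stability with the trace conditions of Bowditch \cite{Bowditch} and Tan, Wong, and Zhang \cite{TWZ}.

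The examples in \cite{Minsky, JKOL, MM} are discrete representations or small perturbations of them. This leaves a basic question about $\PS(F_n)$: can every primitive-stable representation be deformed, through primitive-stable representations, to a Schottky representation, or at least to a discrete one? To our knowledge this was open in every rank $n\geq 3$. The following theorem gives a negative answer in all of these ranks.

\begin{thm}\label{main}
Let $n\geq 3$. Then $\PS(F_n)$ is not connected. It has infinitely many components, no two in the same $\Out(F_n)$-orbit, each of which has compact closure in $X(F_n)$ and contains no representation with discrete image.
\end{thm}

To prove this we must recognize primitive-stable representations without deforming them to discrete ones. Our key technical result does so, and we need some notation to state it. Put $r=n-1$ and write
\[
F_n=B*\langle t\rangle,\qquad B=\langle x_1,\dots,x_r\rangle,\qquad K=x_1^2x_2^2\cdots x_r^2 .
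\]
Then $B$ is the fundamental group of a non-orientable surface with one boundary curve $K$. In Section \ref{surface} we fix a family $\rho_\eps:B\to SL(2,\C)$ of holonomies of hyperbolic structures in which the boundary has length $\eps$. These preserve $\hat\R=\R\cup\{\infty\}$, and $\rho_\eps(K)$ is the map $z\mapsto e^\eps z+e^{\eps/2}$. Let $D_R=\{z\in\C:|z|<R\}$. For a loxodromic matrix $A$ with trace $2\cos\theta$, define
\[
\mu(A)=\sup_{k\geq1}\left|\frac{\sin (k-1)\theta}{\sin k\theta}\right| .
\]

\begin{thm}\label{extension}
There are $\eps_0,Y_0,c_0>0$, depending only on $n$, with the following property. Let $0<\eps<\eps_0$ and $Y\geq Y_0$, and let $\rho:F_n\to SL(2,\C)$ extend $\rho_\eps$. Suppose that\\
$(i)$ the circle $\rho(t)\hat\R$ and the discs $\rho(tK^a)D_Y$, $a\in\Z$, are all disjoint from $\hat\R$;\\
$(ii)$ for every $g\in Bt$ the matrix $\rho(g)$ is loxodromic, and $\mu(\rho(g))\leq c_0Y$ whenever $|\tr\rho(g)|<2$.\\
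Then $\rho$ is primitive-stable.
\end{thm}

The proof is in Section \ref{extension section}. It combines Klein's ping-pong argument with a refinement of Minsky's observation that primitive words cannot wind around the boundary of a surface \cite[Lemma 4.4]{Minsky}.

We now sketch the proof of Theorem \ref{main}. Seen from the axis of $\rho_\eps(K)$, the limit set of $\rho_\eps$ looks like a circular arc with a periodic pattern of period about $\eps$. We choose $\rho(t)$ to place this arc alongside the limit set itself, at a distance of order $\sqrt\eps$. Many primitive elements $htK^a$, with $h\in B$, are then nearly elliptic. For fixed $h$, the imaginary parts of their traces form an approximate arithmetic progression in $a$, whose phase turns rapidly as $\eps\to0$. In Section \ref{model} we prescribe these phases by Kronecker's theorem and apply Theorem \ref{extension} to get a primitive-stable point. We also show that the traces of these elements detect every direction in the character variety. In Section \ref{final} we enclose the point in a small cell. On some faces of the cell a primitive element is elliptic, and on the others a free factor of rank two violates J\o rgensen's inequality.

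Cutting a deformation space near a cusp into pieces, according to a phase given by the reciprocal of a small complex length, is the method of Bromberg \cite{Bromberg} and Magid \cite{Magid} for proving that spaces of Kleinian surface groups are not locally connected. Their pieces are separated only locally, and we do not use their estimates. Calegari, Koch, and Walker \cite{CKW} found exotic components in a parameter space of Schottky semigroups by enclosing them in a similar sense. Our argument says nothing about the case $n=2$.

\section{Background on Primitive Stability}

For background on this section see \cite{Minsky}. We work with representations into $SL(2,\C)$. The variety $X(F_n)$ is the quotient of the $SL(2,\C)$-character variety by the finite group of sign changes. Primitive stability is invariant under this group, and components map onto components, so it suffices to prove Theorem \ref{main} for $SL(2,\C)$. The irreducible characters form a complex manifold of dimension $d=3n-3$, and irreducible representations with the same character are conjugate.

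\subsection{Quasi-geodesics}

An element of $F_n$ is primitive if it belongs to a basis. Fix $o\in\HH^3$. A representation $\rho$ determines an equivariant map from the Cayley tree of $F_n$ to $\HH^3$ that sends $g$ to $\rho(g)o$ and edges to geodesic segments. We say $\rho$ is \emph{primitive-stable} if this map sends the axes of all primitive elements to quasi-geodesics with uniform constants. In that case the translation lengths of primitive elements have a positive lower bound.

\begin{thm}[Minsky {\cite[Lemma 3.2]{Minsky}}]\label{basics}
The set $\PS(F_n)$ is open and contains the Schottky characters. The restriction of a primitive-stable representation to any proper free factor is Schottky.
\end{thm}

Call a set $\mathcal F\subset F_n$ \emph{undistorted} for $\rho$ if the segments from $1$ to $g$, for $g\in\mathcal F$, are sent to uniform quasi-geodesics. We will use the stability of quasi-geodesics and the fact that a path is a quasi-geodesic if all its subpaths of a sufficiently large fixed length are uniform quasi-geodesics \cite[Chapter 3]{CDP}. For $x$ in the upper half-space, $|x|$ is its Euclidean norm. The function $\log|x|$ is $1$-Lipschitz in the hyperbolic metric.

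\begin{lem}\label{annuli}
Let $\mathcal F$ be undistorted for $\rho$, and let $\mathcal A=\{R<|z|<2R\}$. Let $w\in F_n$, and let $(G_i)_{i\in\Z}$ be a sequence in $F_n$ with $G_i^{-1}G_{i+1}\in\mathcal F$ and $G_{i+l}=wG_i$ for some $l\geq1$. Suppose the annuli $\rho(G_i)\mathcal A$ are disjoint and each separates the earlier ones from the later ones. Then the axis of $w$ is sent to a quasi-geodesic whose constants depend only on $\rho$, $\mathcal F$, and $R$.
\end{lem}

\begin{proof}
The annuli have equal moduli, so they nest down to two points, which are separated by every annulus. The geodesic joining these points crosses the planes $\rho(G_i)\{|x|=\sqrt2R\}$ in order, at points $z_i$. We have $\dist(z_i,z_{i+1})\geq\log2$, and $z_i$ is a bounded distance from $\rho(G_i)o$.

Join consecutive $G_i$ by segments in the tree. The image of the $i$th segment is a uniform quasi-geodesic that follows $[z_i,z_{i+1}]$, so the image of the whole path is a uniform quasi-geodesic. The path is $w$-invariant and therefore contains the axis of $w$. Distance along the axis is at most distance along the path, and the lemma follows.
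\end{proof}

\subsection{Whitehead Graphs}

The Whitehead graph of a cyclically reduced word has a vertex for each basis element and for each inverse. It has an edge from $x$ to $y^{-1}$ for each pair $xy$ of cyclically consecutive letters.

\begin{thm}[Whitehead \cite{Whitehead}]\label{whitehead}
The Whitehead graph of a cyclically reduced primitive word is disconnected or has a cut vertex.
\end{thm}

\subsection{Matrices}

If $A\in SL(2,\C)$ has trace $2\cos\theta\neq\pm2$, then
\begin{equation}\label{powers}
A^k=U_kA-U_{k-1}I,\qquad U_k=\frac{\sin k\theta}{\sin\theta}.
\end{equation}
The ratios $m_k=U_{k-1}/U_k=\cos\theta-\sin\theta\cot k\theta$ satisfy $m_1=0$ and $m_{k+1}=1/(\tr A-m_k)$. Hence $\mu(A)\leq 1$ whenever $A$ is loxodromic and $|\tr A|\geq2$.

J\o rgensen \cite{Jorgensen} proved that $|\tr^2A-4|+|\tr[A,A']-2|\geq1$ if $A$ and $A'$ generate a discrete non-elementary group. In particular, they cannot generate such a group if $A'$ lies in a given compact set and $A$ is sufficiently close to $\pm I$.

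\section{Surfaces with a Short Boundary Curve}\label{surface}

Call an element of $B$ \emph{peripheral} if it is conjugate to a power of $K$. This includes the identity. Call it \emph{even} or \emph{odd} according to its word length. A \emph{run} is a subword of a power of $K$, and $\W_N$ is the set of elements of $B$ whose reduced words contain no run of length $N$.

\subsection{The Family $\rho_\eps$}

For small $\eps\geq0$, consider the region of the hyperbolic plane bounded by $2r$ geodesics, placed with dihedral symmetry about a point $o$, with consecutive geodesics at distance $\eps/2r$. Number the sides cyclically. Let $x_i$ act by the rotation about $o$ that takes side $2i$ to side $2i-1$, followed by the reflection in side $2i-1$. This defines a free discrete action of $B$, and the region is the Dirichlet domain of $o$.

When $\eps>0$, the common perpendiculars of consecutive sides fit together to form the boundary of the convex core. This is one closed geodesic of length $\eps$, and the axis of $K$ contains one of the perpendiculars. When $\eps=0$, the quotient has finite area and one cusp, with cusp group $\langle K\rangle$. The distance $\ell$ from $o$ to the sides satisfies $\cosh\ell\,\sin(\pi/2r)=\cosh(\eps/4r)$, so the action is real analytic in $\eps$, including at $\eps=0$.

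Identify the hyperbolic plane with the vertical plane $P\subset\HH^3$ over $\R$. Its isometry group is $PGL(2,\R)\subset PSL(2,\C)$, so we obtain representations $\rho_\eps:B\to SL(2,\C)$. Even elements have real matrices. Odd elements have purely imaginary matrices and exchange the components of $\hat\C-\hat\R$. After a conjugation in $PGL(2,\R)$ that is analytic in $\eps$, we may assume that
\[
\rho_\eps(x_1)(\infty)=0,\qquad \rho_\eps(K)=\mathsf K(\eps),\qquad\text{where}\quad \mathsf K(\lambda)=\pm\begin{pmatrix}e^{\lambda/2}&1\\0&e^{-\lambda/2}\end{pmatrix}
\]
with a fixed sign. The point $o$ now depends on $\eps$ but stays bounded. In the rest of this section we omit $\rho_\eps$ from the notation.

\begin{lem}\label{geometry}
The following hold for all small $\eps>0$, with constants independent of $\eps$.\\
$(i)$ The representation $\rho_\eps$ is Schottky, and non-peripheral elements have translation length at least $\ell_0>0$.\\
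$(ii)$ A bound on $\dist(o,bo)$ gives a bound on the word length of $b\in B$.\\
$(iii)$ For each $b\in B$ there is $a\in\Z$ with $|K^abo|\leq C$.\\
$(iv)$ For $1\leq y\leq1/\eps$, the point at height $y$ above $0$ has distance at least $\log y-C$ from the orbit $Bo$.\\
$(v)$ If $u\in\W_N$, then $[o,uo]$ lies within distance $C_N$ of $Bo$.
\end{lem}

\begin{proof}
The sides are disjoint, so the group is Schottky. Within any fixed distance of $o$, distinct sides are a definite distance apart. This gives $(ii)$, since a segment of length $L$ from $o$ stays within $L$ of the center of each tile it crosses. The complement of the standard boundary collar in the convex core has bounded diameter. Every non-peripheral closed geodesic meets this complement, so $(ii)$ also gives the lower bound in $(i)$.

Let $s=2\sinh(\eps/2)$, and use the coordinate $\omega=1+sz$ on the upper half-plane $P$. Then $K$ acts by $\omega\mapsto e^\eps\omega$. All points of $Bo$ lie on the same side of the axis of $K$ as $o$, and at least as far from it. They therefore lie in a sector $0<\arg\omega\leq C\eps$. This proves $(iv)$. Choosing $a$ so that $1\leq|\omega|\leq e^\eps$ at $K^abo$ proves $(iii)$.

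The segment $[o,uo]$ lies in the convex hull of the limit set, and the sides it crosses spell the word $u$. If it goes far from $Bo$, then it makes a deep excursion into the collar of a boundary geodesic, without crossing that geodesic. It then crosses many consecutive sides perpendicular to that geodesic, and these spell a long run. This proves $(v)$.
\end{proof}

\subsection{Confined Elements}

\begin{lem}\label{confined}
For each $N$ there is $\varrho\geq1$ such that the following holds for all small $\eps>0$. For every $b\in B$ there is $a\in\Z$ such that, for every non-peripheral $u\in\W_N$, the element $\phi=(K^{-a}b)u(K^{-a}b)^{-1}$ maps $\hat\C-D_\varrho$ into $D_\varrho$.
\end{lem}

\begin{proof}
First we show that all powers of $u$ lie in $\W_{N'}$, where $N'=4N+2r$. Write $u=vu_1v^{-1}$ as a reduced word with $u_1$ cyclically reduced. It is enough to show that no power of $u_1$ contains a run of length $2N+2r$. If $|u_1|\geq N$, such a run would give a run of length $N$ in $u_1$. If $|u_1|<N$, the run would have periods $|u_1|$ and $2r$ and length at least their sum. By the theorem of Fine and Wilf \cite{FW}, their greatest common divisor would be a period. Since $K$ is not a proper power, $u_1$ would be peripheral.

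Choose $a$ so that $x=K^{-a}bo$ satisfies $|x|\leq C$. By Lemma \ref{geometry}$(v)$, all the segments $[x,\phi^kx]$ lie within $C_{N'}$ of $Bo$. So do the rays from $x$ to the fixed points of $\phi$. Fix a height $y$ much larger than $C$ and $e^{C_{N'}+C}$. If a fixed point had modulus much larger than $y$, its ray would pass close to the point at height $y$ above $0$. For small $\eps$ this contradicts Lemma \ref{geometry}$(iv)$.

The fixed points of $\phi$ are thus uniformly bounded, and its translation length is at least $\ell_0$. Hence the isometric circles of $\phi$ and $\phi^{-1}$ have bounded centers and radii. Any $\varrho$ for which they lie in $D_\varrho$ has the required property.
\end{proof}

From now on we fix $\varrho$ as given by this lemma for $N=6r+1$. We call an element of $B$ \emph{confined} if it maps $\hat\C-D_\varrho$ into $D_\varrho$. The inverse of a confined element is confined.

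\section{The Extension Theorem}\label{extension section}

\noindent\textbf{Outline of the Proof}
\medskip

We write a primitive element as a word in $t$ with syllables in $B$. Lemma \ref{syllables} says that the syllables contain no long runs once $t$ has been replaced by a suitable element of $BtB$. Together with Lemma \ref{confined}, this allows a ping-pong argument in which the discs depend on the primitive element. Lemma \ref{undistorted} shows that the individual steps of the ping-pong are quasi-geodesics, and Lemma \ref{annuli} assembles them.

\subsection{Primitive Words}

A \emph{slide} replaces the basis element $t$ by $t'=btb'$, where $b,b'\in B$. If $w$ is not conjugate into $B$, it is represented by a cyclically reduced word $t^{e_1}u_1\cdots t^{e_l}u_l$ with $e_i=\pm1$ and $u_i\in B$. With indices taken modulo $l$, define
\begin{align*}
S_{+-}&=\{u_i:(e_i,e_{i+1})=(1,-1)\},\\
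S_{-+}&=\{u_i:(e_i,e_{i+1})=(-1,1)\},\\
S_{++}&=\{u_i:e_i=e_{i+1}=1\}\cup\{u_i^{-1}:e_i=e_{i+1}=-1\}.
\end{align*}
The corresponding sets for $t'=btb'$ are
\begin{equation}\label{slide}
S'_{+-}=b'^{-1}S_{+-}b',\qquad S'_{-+}=bS_{-+}b^{-1},\qquad S'_{++}=b'^{-1}S_{++}b^{-1}.
\end{equation}

\begin{lem}\label{syllables}
Let $w$ be primitive and not conjugate into $B$. Then\\
$(i)$ no element of $S_{+-}\cup S_{-+}$ is peripheral;\\
$(ii)$ if $u,u'\in S_{++}$ are distinct, then $u'u^{-1}$ is not peripheral;\\
$(iii)$ after a slide, all three sets are contained in $\W_{2r+1}$.
\end{lem}

\begin{proof}
Suppose the Whitehead graph of $w$ has an embedded cycle through all vertices outside a set $V\subset\{t,t^{-1}\}$, and that $w$ contains a letter of $B$. We claim that some slide $btb'$ shortens $w$, with $b=1$ if $t^{-1}\notin V$ and $b'=1$ if $t\notin V$. In particular $V\neq\emptyset$.

By Theorem \ref{whitehead}, there are a nonempty set $V'\subset V$ and a vertex $v\notin V'$ such that every edge leaving $V'$ ends at $v$. The vertices $t$ and $t^{-1}$ have the same valence, so each is joined to a letter of $B$. Thus $v$ is a letter of $B$. Replacing $t$ by $tv^{-1}$, $vt$, or $vtv^{-1}$, according as $V'$ is $\{t\}$, $\{t^{-1}\}$, or $\{t,t^{-1}\}$, shortens $w$. This proves the claim.

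The word $K^j$, $j\neq0$, contributes the path
\[
x_1^{-1},\ x_1,\ x_2^{-1},\ x_2,\ \dots,\ x_r^{-1},\ x_r
\]
to the Whitehead graph. A run of length $2r+1$ contributes the cycle obtained by closing this path. So $(iii)$ holds for any slide that minimizes the length of $w$.

Suppose an element of $S_{+-}$ is peripheral. By (\ref{slide}), after a slide $w$ contains $tK^jt^{-1}$ with $j\neq0$. Further slides of the form $bt$ preserve this subword, and we choose one that minimizes length. The subword gives a cycle through every vertex except $t^{-1}$, which contradicts the claim. The case of $S_{-+}$ is symmetric.

If $(ii)$ fails, then after a slide $S_{++}$ contains both $1$ and $K^j$ with $j\neq0$. The subwords $tt$ and $tK^jt$, or their inverses, give a cycle through all the vertices. This again contradicts the claim.
\end{proof}

\subsection{Undistorted Words}

\begin{lem}\label{undistorted}
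Let $\rho$ satisfy the hypotheses of Theorem \ref{extension}. Then the set
\[
\mathcal F=B\ \cup\ \{g^k: g\in BtB,\ k\in\Z\}\ \cup\ \{g^{-1}ug: g\in tB,\ u\in B\}
\]
is undistorted for $\rho$.
\end{lem}

\begin{proof}
In this proof the constants may depend on $\rho$. Let $\Lambda\subset\hat\R$ be the limit set of $\rho(B)$. Since $\rho|_B$ is Schottky, $B$ is undistorted. The sets $\rho(B)o$ and $\rho(tB)o$ accumulate on the disjoint sets $\Lambda$ and $\rho(t)\Lambda$. Hence the set of words containing at most one letter $t^{\pm1}$ is undistorted.

We will use the following consequence of hyperbolic trigonometry. If a broken geodesic has three segments, both of its angles are right angles, and its middle segment has length at least $\ell>0$, then it is a quasi-geodesic with constants depending only on $\ell$.

The set $\rho(tB)o$ does not accumulate on $\hat\R$, so its nearest point projection to $P$ is bounded. Let $g\in tB$ and $1\neq u\in B$, and let $\bar x$ be the projection of $x=\rho(g)o$. Up to an isometry, the path of $g^{-1}ug$ consists of three uniform quasi-geodesics that follow the three segments of the broken geodesic $x,\ \bar x,\ \rho(u)\bar x,\ \rho(u)x$. The middle length is at least the minimal translation length in $\rho(B)$. So these words are undistorted.

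Finally let $g\in BtB$, and write $g=vg_1v^{-1}$ as a reduced word with $v\in B$ and $g_1$ cyclically reduced. A subword of $g^k$ of length at most $|g_1|$ contains at most one letter $t^{\pm1}$. The local-to-global principle therefore handles all but finitely many $g_1$.

Fix one of the remaining $g_1$. It is conjugate into $Bt$, so $\rho(g_1)$ is loxodromic. If it fixed a point of $\Lambda$, there would be infinitely many $b\in B$ with $\rho(b)o$ a bounded distance from its axis. The elements $b^{-1}g_1b\in BtB$ would then move $o$ a bounded distance while having unbounded word length, which is impossible. So $\rho(B)o$ has bounded projection to the axis of $\rho(g_1)$. The broken geodesic argument, with this axis in place of $P$, shows that the words $vg_1^kv^{-1}$ are undistorted.
\end{proof}

\subsection{Ping-Pong}

\begin{proof}[Proof of Theorem \ref{extension}]
Put $R=20\varrho$ and $c_0=1/(40\varrho)$. By hypothesis $(i)$, each disc $\rho(tK^a)D_Y$ lies in a component of $\hat\C-\hat\R$. By the Schwarz lemma we can choose $Y_0$ so that $\rho(tK^a)D_{4R}$ has diameter less than $\min\{\ell_0,\log2\}$ in the Poincar\'e metric of that component. We omit $\rho$ from the notation.

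Let $w$ be primitive. If $w$ is conjugate into $B$, or to a power of an element of $BtB$, its axis is sent to a uniform quasi-geodesic by Lemma \ref{undistorted}. Assume otherwise. Let $t'=btb'$ be a slide as in Lemma \ref{syllables}$(iii)$, and let $a$ be the integer that Lemma \ref{confined} assigns to $b'$. Put $g_0=tK^a$, so that $t'=bg_0b''$ with $b''=K^{-a}b'$. From now on $S_{+-}$, $S_{-+}$, and $S_{++}$ refer to the basis element $g_0$.

A product of three elements of $\W_{2r+1}$ lies in $\W_{6r+1}$. By (\ref{slide}) and Lemma \ref{syllables}, each of the following is therefore the conjugate by $b''$ of a non-peripheral element of $\W_{6r+1}$, and so is confined:
\begin{equation}\label{list}
v\in S_{+-};\qquad u'u^{-1}\ \ (u\neq u'\in S_{++});\qquad uvu^{-1}\ \ (u\in S_{++},\ v\in S_{-+}).
\end{equation}
Let $E=g_0D_{4R}$. Since $E$ has diameter less than $\ell_0$, we have $vE\cap E=\emptyset$ for all $v\in S_{-+}$.

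\medskip\noindent\textbf{Case 1.} \emph{We have $uE\subset D_{2R}$ for every $u\in S_{++}$.}

Write $w^\infty$ as a bi-infinite word in $g_0$ and $B$. For the $i$th letter $g_0^{\pm1}$, let $G_i$ be the vertex just after it if the exponent is $1$, and just before it if the exponent is $-1$. The possible steps $G_i^{-1}G_{i+1}$ are $(ug_0)^{\pm1}$ with $u\in S_{++}$, $v$ with $v\in S_{+-}$, and $g_0^{-1}vg_0$ with $v\in S_{-+}$. These lie in $\mathcal F$, and they satisfy, respectively,
\[
ug_0D_{4R}\subset D_{2R},\qquad v(\hat\C-D_{2R})\subset D_{2R},\qquad g_0^{-1}vg_0D_{4R}\subset\hat\C-D_{4R}.
\]
It follows that the annuli $G_i\{2R<|z|<4R\}$ are nested in order, and Lemma \ref{annuli} applies.

\medskip\noindent\textbf{Case 2.} \emph{Some $u\in S_{++}$ has $uE\not\subset D_{2R}$.}

Since $uE$ has diameter less than $\log2$, it misses $D_R$. So $g=ug_0$ satisfies $gD_R\cap D_R=\emptyset$. We claim that
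\begin{equation}\label{allpowers}
g^kD_{2\varrho}\cap D_{2\varrho}=\emptyset\qquad\text{for all }k\neq0 .
\end{equation}
Write $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. The polynomial $f(z,z')=\alpha z+\beta-z'(\gamma z+\delta)$ has no zero in $D_R\times D_R$. Restricting it to $z'=0$, $z=0$, and $z=z'$ gives
\[
|\alpha|\leq|\beta|/R,\qquad |\delta|\leq|\beta|/R,\qquad|\gamma|\leq|\beta|/R^2 .
\]
Since $\det g=1$, this implies $|\beta|\geq R/\sqrt2>14\varrho$.

Next we check that $4\varrho\,\mu(g)\leq|\beta|/2$. If $|\tr g|\geq2$, this holds because $\mu(g)\leq1$. Suppose $|\tr g|<2$. The disc $gD_Y$ misses $0$ and $\infty$, so $|\alpha|\leq|\beta|/Y$ and $|\gamma|\leq|\delta|/Y$. Hence
\[
1\leq|\alpha\delta|+|\beta\gamma|\leq\frac{2|\beta|}{Y}\Big(2+\frac{|\beta|}{Y}\Big),
\]
and so $|\beta|>Y/5$. The inequality now follows from hypothesis $(ii)$.

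By (\ref{powers}), for $k\geq1$ the equation $g^kz=z'$ is equivalent to $f(z,z')=m_k(z-z')$. On $D_{2\varrho}\times D_{2\varrho}$ we have $|f-\beta|<|\beta|/4$ and $|m_k(z-z')|\leq|\beta|/2$, so there is no solution. This proves (\ref{allpowers}) for $k\geq1$, and the case $k\leq-1$ is equivalent.

Now write $w$ in terms of $g$. By (\ref{slide}), its nontrivial syllables are elements listed in (\ref{list}) or their inverses. So $w$ is conjugate to $g^{k_1}\phi_1\cdots g^{k_l}\phi_l$, with every $k_i\neq0$ and every $\phi_i$ confined. Let the $G_i$ be the successive partial products of these factors, extended periodically. Confinement and (\ref{allpowers}) show that the annuli $G_i\{\varrho<|z|<2\varrho\}$ are nested in order. Lemma \ref{annuli} applies again.

In both cases the quasi-geodesic constants are independent of $w$, so $\rho$ is primitive-stable.
\end{proof}

\section{Constructing a Local Model of the Character Variety}\label{model}

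Fix representatives $h$ for the cosets $\langle K\rangle h$ in $B$. The cusp points $\rho_0(h)^{-1}(\infty)$ are distinct. For $M_0\in SL(2,\R)$, put
\[
y_h=M_0^{-1}\rho_0(h)^{-1}(\infty),\qquad\sigma_h=\log|y_h| .
\]
We choose $M_0$ so that no $y_h$ is $0$ or $\infty$ and the $\sigma_h$ are linearly independent over $\mathbb Q$. This excludes only countably many proper algebraic subsets of $SL(2,\R)$. Let $\mathcal H$ be the set of odd representatives with $y_h>0$. The corresponding points $y_h$ are dense in $(0,\infty)$, because the even elements form a lattice in $PSL(2,\R)$.

\subsection{Coordinates}

Consider tuples $p=(A_1,\dots,A_{r-1},\kappa,M)$ close to $(\rho_0(x_1),\dots,\rho_0(x_{r-1}),1,M_0)$, where $A_i,M\in SL(2,\C)$, $\kappa\in\C$, and $A_1(\infty)=0$. These depend on $3r=d$ parameters. We identify them with the points of a small ball $\mathcal N$ about $0\in\C^d$, in such a way that $p$ is real exactly when the $A_i$ are purely imaginary and $\kappa$ and $M$ are real.

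For small $\eps\geq0$, put $\lambda=\eps\kappa$. Define $\rho_{\eps,p}$ on $B$ by $x_i\mapsto A_i$ for $i<r$, sending $x_r$ to the square root of $(A_1^2\cdots A_{r-1}^2)^{-1}\mathsf K(\lambda)$ near $\rho_0(x_r)$. This root is holomorphic in $(\eps,p)$ because $\tr\rho_0(x_r)\neq0$, and it is purely imaginary when $p$ is real. By construction $\rho_{\eps,p}(K)=\mathsf K(\lambda)$. For $\eps>0$ we also set
\[
\rho_{\eps,p}(t)=MQ,\qquad Q=s^{-1/2}\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad s=2\sinh(\lambda/2).
\]
Note that $Q\,\mathsf K(\lambda)Q^{-1}=\pm\operatorname{diag}(e^{\lambda/2},e^{-\lambda/2})$. There is a real point $p_\eps$, with $\kappa=1$ and $M=M_0$, at which $\rho_{\eps,p}|_B=\rho_\eps$. It tends to $0$ with $\eps$.

\begin{lem}\label{chart}
For small $\eps>0$, the map $p\mapsto\rho_{\eps,p}$ is a homeomorphism from $\mathcal N$ onto an open subset of the character variety. None of these representations has discrete image.
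\end{lem}

\begin{proof}
The restrictions to $B$ are close to $\rho_0$, so they are irreducible and preserve no geodesic. Suppose two of the representations are conjugate. The trace of $K$ shows that they have the same $\kappa$. The conjugating map commutes with $\mathsf K(\lambda)$, so it fixes both of its fixed points, one of which is $\infty$. It then also fixes $A_1(\infty)=0$, so it is the identity. An injective holomorphic map between manifolds of equal dimension is open, and the first statement follows.

The image of $tKt^{-1}$ is $\pm M\operatorname{diag}(e^{\lambda/2},e^{-\lambda/2})M^{-1}$, which is loxodromic and within $O(\eps)$ of $\pm I$. If the group were discrete, J\o rgensen's inequality would force every $\rho_{\eps,p}(x_i)$ to preserve its axis. This is impossible.
\end{proof}

Let $h\in B$ and $a\in\Z$, and write $\rho_{\eps,p}(h)M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ and $y=e^{a\lambda}$. Multiplying matrices shows that the trace of the primitive element $htK^a$ is $\pm T_{h,a}$, where
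\begin{equation}\label{trace}
T_{h,a}=(sy)^{-1/2}\big((\gamma+s\alpha)y+\delta\big).
\end{equation}
If $h$ is odd, then $T_{h,a}$ is purely imaginary at real points $p$.

\subsection{The Traces Detect Every Direction}

Let $h\in\mathcal H$. If $\eps\to0$ and $a\eps\to\sigma_h$, then $\sqrt\eps\,T_{h,a}$ converges uniformly on $\mathcal N$ to
\begin{equation}\label{limit}
F_h(p)=\kappa^{-1/2}e^{-\sigma_h\kappa/2}\,\gamma(p)\big(e^{\sigma_h\kappa}-y_h(p)\big),\qquad y_h(p)=M^{-1}\rho_{0,p}(h)^{-1}(\infty).
\end{equation}
Here $\gamma(p)$ is the lower left entry of $\rho_{0,p}(h)M$, and it is nonzero at $p=0$. We have $F_h(0)=0$, and $dF_h(0)=iL_h$ for a linear form $L_h$ with real coefficients.

\begin{lem}\label{span}
If finitely many elements are removed from $\mathcal H$, the remaining forms $L_h$ still span the dual of $\C^d$.
\end{lem}

\begin{proof}
Take a tangent vector on which these forms vanish, and denote derivatives along it by dots. Let $\mathcal I=(0,\infty)$ and $f(y)=\dot\kappa\,y\log y$. By (\ref{limit}), $\dot y_h=f(y_h)$ for all but finitely many $h\in\mathcal H$.

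Let $B$ act through the representations $M^{-1}\rho_{0,p}M$. The derivative of this family is a cocycle $b\mapsto u_b$, with values in the polynomial vector fields of degree at most two. If $b$ is even and $h$ is odd, then $b\,y_h(p)=y_{h'}(p)$, where $h'$ is the odd representative of $\langle K\rangle hb^{-1}$. Differentiating, and using density, we get
\begin{equation}\label{cocycle}
f(by)-b'(y)f(y)=u_b(by)\qquad\text{on }\mathcal I\cap b^{-1}\mathcal I .
\end{equation}
Divide by $b'(y)$ and differentiate three times. Since $b$ is a M\"obius map, the result is $f'''(by)\,b'(y)^2=f'''(y)$. Choose an even hyperbolic $b$ with a fixed point in $\mathcal I$. At that point $f'''=-\dot\kappa/y^2$ must vanish, so $\dot\kappa=0$.

Now (\ref{cocycle}) gives $u_b=0$ for every even $b$ with $b\mathcal I\cap\mathcal I\neq\emptyset$. The translates of $\mathcal I$ by even elements cover the connected space $\hat\R$, so these $b$ generate the even subgroup. Thus $u$ vanishes on the even subgroup. For odd $x$, the cocycle identity then shows that $u_x$ is invariant under the even subgroup, so $u_x=0$ as well.

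Therefore $\dot\rho_{0,p}$ is infinitesimal conjugation by the vector field $\dot MM_0^{-1}$. The parabolic $\rho_{0,p}(K)$ and the point $A_1(\infty)=0$ do not depend on $p$, so this field is a translation that vanishes at $0$. Hence $\dot M=0$ and all $\dot A_i=0$, and the tangent vector is zero.
\end{proof}

\subsection{A Primitive-Stable Point}

Fix $\tau>0$ and put $\eta=\tau\sqrt\eps$. Let $p^*_\eps$ be obtained from $p_\eps$ by replacing $M_0$ with
\[
M=M_0H_\eta,\qquad H_\eta=\begin{pmatrix}\cosh\eta&i\sinh\eta\\-i\sinh\eta&\cosh\eta\end{pmatrix}.
\]
Let $\rho_\eps^*$ be the corresponding representation. It extends $\rho_\eps$. For a representative $h$ with $y_h>0$, let $\xi_h=\gamma(0)\sqrt{y_h}$, with $\gamma(0)$ the lower left entry of $\rho_0(h)M_0$. This number is nonzero. It is real if $h$ is even and purely imaginary if $h$ is odd.

We say $\tau$ is \emph{generic} if none of the numbers $\tau|\xi_h|(y_h+y_h^{-1})$, $h\in\mathcal H$, lies in $2\cos(\pi\mathbb Q)$. All but countably many $\tau$ are generic.

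\begin{prop}\label{point}
Let $\tau$ be generic, let $J\subset\mathcal H$ be finite, and for $h\in J$ let $\nu_h$ be a real number with $0<|\nu_h|<1/2$. There is a sequence $\eps\to0$ along which $\rho^*_\eps$ is primitive-stable, together with integers $a_h=a_h(\eps)$ for $h\in J$, such that $a_h\eps\to\sigma_h$ and
\[
\Re T_{h,a_h}(p_\eps^*)\to-\tau(y_h+y_h^{-1})\Im\xi_h,\qquad \frac{\Im T_{h,a_h}(p^*_\eps)}{\sqrt\eps}\to\nu_h\Im\xi_h .
\]
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{extension}. All traces are evaluated at $p^*_\eps$, and constants may depend on $\tau$.

The circle $H_\eta^{-1}\hat\R$ is at spherical distance at least $c\eta$ from $\hat\R$. The map $Q\,\mathsf K(\eps)^a$ takes $D_Y$ to the disc with center $y=e^{a\eps}$ and radius $Ysy$. This disc has spherical diameter $O(Y\eps)$ when $Ys\leq1/2$. So hypothesis $(i)$ holds with $Y=c'\eps^{-1/2}$, for a small constant $c'>0$.

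Every element of $Bt$ is conjugate to some $htK^a$, with $h$ one of our representatives. For hypothesis $(ii)$ it suffices to consider those with $|T_{h,a}|\leq2$.

\medskip\noindent\emph{Only finitely many cosets occur.} By Lemma \ref{geometry}$(iii)$, we may temporarily replace $h$ within its coset, and change $a$, so that $|\rho_\eps(h)o|\leq C$. The ratio of the norms of the two rows of a matrix is the Euclidean norm of the image of the point at height $1$ above $0$. So if $\omega$ is the bottom row of $\rho_\eps(h)M_0$, then $\|\rho_\eps(h)\|\leq C|\omega|$. Also $\omega$ is real or purely imaginary. With $e=(y,1)$ and $e^\perp=(1,-y)$ we have
\[
|\gamma y+\delta|=\big|\cosh\eta\ \omega\cdot e+i\sinh\eta\ \omega\cdot e^\perp\big|\geq\eta|\omega||e|,
\qquad |s\alpha y|\leq C\eps|\omega||e| .
\]
Since $|e|\geq\sqrt{2y}$, formula (\ref{trace}) gives $|T_{h,a}|\geq\tau|\omega|/2$ for small $\eps$. Thus $|T_{h,a}|\leq2$ bounds $\|\rho_\eps(h)\|$. By Lemma \ref{geometry}$(ii)$, only a finite set of cosets occurs, and this set is independent of $\eps$. Let $J'$ consist of their representatives together with $J$.

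\medskip\noindent\emph{Expansion of the traces.} Fix $h\in J'$ and put $y_*=-\delta/(\gamma+s\alpha)$. This is an analytic function of $\sqrt\eps$, and
\[
y_*=H_\eta^{-1}(y_h)+O(\eps)=y_h-i\eta(1+y_h^2)+O(\eps).
\]
If $y_h<0$, then (\ref{trace}) gives $|T_{h,a}|\geq c\,\eps^{-1/2}$ for all $a$, and there is nothing to check. If $y_h>0$, rewrite (\ref{trace}) as
\[
T_{h,a}=2(\gamma+s\alpha)\sqrt{y_*/s}\,\sinh\frac{a\eps-\log y_*}{2}.
\]
So $T_{h,a}$ is bounded exactly when the real number $X=(a\eps-\sigma_h)/\sqrt\eps$ is bounded. In that range, expanding in $\sqrt\eps$ gives
\begin{equation}\label{expansion}
T_{h,a}=\xi_h\Big(X+i\tau(y_h+y_h^{-1})+\sqrt\eps\,(b_1+b_2X)+O(\eps)\Big),
\end{equation}
where $b_1,b_2\in\C$ depend only on $h$ and $\tau$.

If $h$ is even, then $\Im T_{h,a}$ is bounded away from $0$, so these elements are loxodromic with $\mu$ bounded. If $h$ is odd, put $\beta_h=\Re b_1$. Then (\ref{expansion}) gives
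\begin{align}
\Re T_{h,a}&=-\tau(y_h+y_h^{-1})\Im\xi_h+o(1),\label{real}\\
\Im T_{h,a}&=\sqrt\eps\,\Im\xi_h\Big[\Big(a-\frac{\sigma_h}{\eps}+\beta_h\Big)(1+o(1))+o(1)\Big].\label{imag}
\end{align}

\medskip\noindent\emph{Choice of $\eps$.} Put $\nu_h=1/4$ for $h\in(J'\cap\mathcal H)-J$. The $\sigma_h$ are rationally independent. By Kronecker's theorem there is a sequence $\eps\to0$ along which
\[
\beta_h-\sigma_h/\eps\to\nu_h\pmod 1\qquad\text{for all }h\in J'\cap\mathcal H .
\]
Choose $a_h$ so that $a_h-\sigma_h/\eps+\beta_h\to\nu_h$. The limits in the statement follow from (\ref{real}) and (\ref{imag}).

By (\ref{imag}), all the remaining traces $T_{h,a}=2\cos\theta$ satisfy $|\Im T_{h,a}|\geq c\sqrt\eps$. So the elements are loxodromic, with $|\Im\theta|\geq c\sqrt\eps$. We claim that $\dist(k\theta,\pi\Z)/\sqrt\eps\to\infty$, uniformly in $k\geq1$ and in $a$. Otherwise this ratio is bounded along a subsequence. The lower bound on $|\Im\theta|$ then bounds $k$, so the traces accumulate on $2\cos(\pi\mathbb Q)$. By (\ref{real}), this contradicts the genericity of $\tau$.

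Since $m_k=\cos\theta-\sin\theta\cot k\theta$, it follows that $\mu=o(\eps^{-1/2})=o(Y)$ for these elements. Hypothesis $(ii)$ therefore holds for all small $\eps$ in the sequence.
\end{proof}

\section{$\PS(F_n)$ is not connected}\label{final}

We now enclose the points of Proposition \ref{point} in small cells whose boundaries contain no primitive-stable representation.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{span}, we can choose a set $J\subset\mathcal H$ of $2d$ elements whose forms $L_h$ make up two disjoint bases. Each of these forms is a combination of the other basis. A generic linear relation among them therefore has the form
\[
\sum_{h\in J}c_hL_h=0,\qquad c_h\in\R-\{0\}.
\]
Let $q$ be a large even integer, to be fixed below. Choose a generic $\tau<1/q$, and choose $\nu_h$ with $|\nu_h|=q^{-2}$ and $c_h\nu_h\Im\xi_h>0$. Take the sequence of $\eps$ and the integers $a_h$ given by Proposition \ref{point}, and put $g_h=htK^{a_h}$. In this proof, $C$ and the constants in $O(\cdot)$ are independent of $q$, $\tau$, and $\eps$, provided $\eps$ is small enough in terms of $q$ and $\tau$.

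\medskip\noindent\textbf{(1)} \emph{Rescaling.} For $|\zeta|\leq1$ define
\[
T_h(\zeta)=\operatorname{sign}(c_h)\,T_{h,a_h}(p_\eps+\sqrt\eps\,\zeta).
\]
This is the trace of $g_h$ up to sign. We absorb $\operatorname{sign}(c_h)$ into $L_h$ as well, so that now all $c_h>0$. The point $p^*_\eps$ corresponds to some $\zeta^*$ with $|\zeta^*|\leq C\tau$, and by Proposition \ref{point},
\begin{equation}\label{center}
|\Re T_h(\zeta^*)|\leq C\tau,\qquad0<\Im T_h(\zeta^*)\leq C\sqrt\eps\,q^{-2}.
\end{equation}

The functions $\sqrt\eps\,T_{h,a_h}$ converge uniformly to $F_h$ on $\mathcal N$, and they are purely imaginary at real points. By Taylor's theorem at $p_\eps$,
\begin{equation}\label{taylor}
T_h(\zeta)=T_h(\zeta^*)+iL_{h,\eps}(\zeta-\zeta^*)+O\big(\sqrt\eps\,(|\zeta|^2+|\zeta^*|^2)\big),
\end{equation}
where the $L_{h,\eps}$ are real linear forms converging to $L_h$. Since the $L_h$ span, there are real numbers $c_{h,\eps}\to c_h$ with $\sum c_{h,\eps}L_{h,\eps}=0$.

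\medskip\noindent\textbf{(2)} \emph{The cell.} Define
\[
U=\big\{|\zeta|<1\ :\ \Im T_h(\zeta)>0\ \text{ and }\ |\Re T_h(\zeta)|<2\sin(\pi/q)\ \text{ for all }h\in J\big\}.
\]
By (\ref{center}), $\zeta^*\in U$ if $\tau$ is a small enough multiple of $1/q$, and we assume this.

Let $\zeta\in\overline U$. Multiply (\ref{taylor}) by $c_{h,\eps}$, sum over $h$, and take imaginary parts. The linear terms cancel. All the terms $c_{h,\eps}\Im T_h(\zeta)$ are non-negative, so
\[
0\leq\Im T_h(\zeta)\leq C\sqrt\eps\,(q^{-2}+|\zeta|^2).
\]
In particular $|T_h(\zeta)|\leq C/q$. Since the $L_h$ span, (\ref{taylor}) now gives $|\zeta|\leq C/q$. Thus, for large $q$, the set $\overline U$ lies in the open unit ball, and
\begin{equation}\label{thin}
0\leq\Im T_h\leq C\sqrt\eps\,q^{-2}\qquad\text{on }\overline U .
\end{equation}

\medskip\noindent\textbf{(3)} \emph{No point of $\partial U$ is primitive-stable.} Let $\rho$ correspond to a point of $\partial U$. By (2), one of the defining inequalities is an equality for some $h\in J$. If $\Im T_h=0$, then the primitive element $g_h$ has trace in $(-2,2)$, and $\rho$ is not primitive-stable.

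Otherwise $|\Re T_h|=2\sin(\pi/q)$. By (\ref{thin}), one of the matrices $A=\pm\rho(g_h)$ has trace $2\cos\theta$ with
\[
\theta=\frac\pi2-\frac\pi q+O(\sqrt\eps\,q^{-2}).
\]
Since $q$ is even, $q\theta$ is within $O(\sqrt\eps/q)$ of $\pi\Z$. So in (\ref{powers}) we have $U_q=O(\sqrt\eps/q)$ and $U_{q-1}=\pm1+O(\sqrt\eps)$. Moreover
\[
A=\pm\rho(h)M\operatorname{diag}(e^{a_h\lambda/2},e^{-a_h\lambda/2})\,Q
\]
has norm $O(\eps^{-1/2})$. Hence $\rho(g_h)^q$ is within $O(1/q)$ of $\pm I$.

The matrix $\rho(x_1)$ stays in a fixed compact set. We can therefore fix $q$ so large that, by J\o rgensen's inequality, $\rho(g_h)^q$ and $\rho(x_1)$ do not generate a discrete non-elementary group. Then $\rho$ is not Schottky on $\langle g_h,x_1\rangle$. But $\{x_1,\dots,x_r,g_h\}$ is a basis of $F_n$ and $n\geq3$, so this subgroup is a proper free factor. By Theorem \ref{basics}, $\rho$ is not primitive-stable.

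\medskip\noindent\textbf{(4)} \emph{Conclusion.} By Lemma \ref{chart}, we may regard $U$ as an open, relatively compact subset of the character variety that contains no discrete representation. It contains the primitive-stable point $\rho^*_\eps$, and by (3) its boundary is disjoint from the primitive-stable set. So the component $Z_\eps$ of that set containing $\rho_\eps^*$ lies in $U$. Schottky representations are primitive-stable and discrete, so they lie outside $Z_\eps$. Hence $\PS(F_n)$ is not connected.

For a component $Z$, let $\ell(Z)$ be the supremum over $\rho\in Z$ of the infimal translation length of a primitive element. This is positive and is invariant under $\Out(F_n)$ and under sign changes. By (\ref{thin}), $g_h$ has translation length $O(\sqrt\eps)$ throughout $U$, so $\ell(Z_\eps)\to0$. The components $Z_\eps$ therefore fall into infinitely many $\Out(F_n)$-orbits.
\end{proof}

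\end{document}
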